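\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs,xspace}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{openquestion}[theorem]{Open Question}

\newcommand{\gpb}{\textsc{Group-PB}\xspace}
\newcommand{\mgpb}{\textsc{Max-Group-PB}\xspace}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\eps}{\epsilon}
\newcommand{\head}{\mathrm{head}}
\newcommand{\tail}{\mathrm{tail}}

\title{Almost Optimal Approximation Schemes for\\ Participatory Budgeting with Project Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
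We study approval-based participatory budgeting in which each of $g$ groups of projects has its own spending limit. Jain, Sornat, Talmon and Zehavi showed that an optimal bundle can be found in polynomial time when the groups form a hierarchy, and that two additional groups make the problem NP-hard. For general groups they gave an approximation scheme that is doubly exponential in $g$. We give a deterministic approximation scheme whose exponent is almost linear in the number $D$ of groups outside a hierarchy. For fixed accuracy it takes $2^{\Oh(D\log^2 D)}$ times polynomial time. The hierarchy may have any number of groups and polylogarithmic depth, and no limit is exceeded. In particular, arbitrary groups take $2^{\Oh(g\log^2 g)}$ times polynomial time. Under the Satisfiability Hypothesis these exponents are optimal up to factors $D^{o(1)}$ and $g^{o(1)}$, and a polynomial-time approximation scheme ceases to exist at $(\log m)^{1\pm o(1)}$ groups, where $m$ is the number of projects. We also show that the best polynomial-time ratio in terms of $g$ alone is $g^{1-o(1)}$, unless $\mathsf{P}=\mathsf{NP}$.
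\end{abstract}

\section{Introduction}

In participatory budgeting (PB), residents vote on which public projects to fund. In the basic approval model, the aim is to find an affordable bundle that collects as many approvals as possible~\cite{TF}. A city may also want to cap what goes to any one district or any one purpose. Jain, Sornat, Talmon and Zehavi~\cite{JSTZ} modelled such caps as follows.

\medskip
\noindent\fbox{\begin{minipage}{0.97\textwidth}
\mgpb\\[2pt]
\textbf{Input:} A set $P$ of $m$ projects with costs $c\colon P\to\mathbb{N}$; approval ballots of $n$ voters; a family $\calF\subseteq 2^P$ of $g$ groups with limits $b\colon\calF\to\mathbb{N}$; and a total budget $B$.\\[2pt]
\textbf{Task:} Let $a(p)$ be the number of voters approving $p$. Maximize the utility $\sum_{p\in X}a(p)$ over all bundles $X\subseteq P$ that cost at most $B$ and spend at most $b(F)$ on each group $F\in\calF$.
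\end{minipage}}
\medskip

The decision version, \gpb, asks whether a given utility $u$ is attainable. A family is \emph{hierarchical} if any two of its sets are disjoint or nested. Following~\cite{JSTZ}, $D_g$ denotes the least number of groups whose removal makes $\calF$ hierarchical. The \emph{layerwidth} $\ell$ is the least number of classes of pairwise disjoint groups into which $\calF$ can be partitioned.

\begin{example}
A city has $20$ districts with $10$ neighbourhoods each, and all of them have spending limits. It also limits spending on $5$ themes, which may overlap. Then $g=225$, whereas $D_g\le5$ and $\ell\le7$.
\end{example}

Jain \textit{et al.}\ found two sources of tractability. Hierarchical instances can be solved exactly in polynomial time, but the problem is NP-hard already for $D_g=\ell=2$. Instances with few groups have an approximation scheme whose running time contains the factor $2^{4^g/2}$, which is polynomial for about $\log\log m$ groups. The authors asked whether such doubly exponential dependence can be improved, what limits algorithms parameterized by $g$, and what can be achieved for $g=o(m)$. We answer these questions for approximation, with one algorithm that exploits both sources of tractability.

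\subsection{Our Contribution}

Our main result (Theorem~\ref{thm:main}) is a deterministic $(1+\eps)$-approximation algorithm for \mgpb. On an instance $\calI$ with $D=D_g\ge1$, it runs in time
\[
2^{\Oh(\eps^{-3}D\log^2(2D/\eps))}\cdot(\ell+1)^{\Oh(D/\eps^2)}\cdot|\calI|^{\Oh(1)} .
\]
The middle factor is absorbed by the other two if $\ell$ is polynomial in $D\log m$. To our knowledge, this is the first parameterized approximation scheme for $D_g+\ell$. Since $D_g,\ell\le g$, it also lowers the exponent for arbitrary groups from $4^g/2$ to $\Oh(g\log^2g)$, for fixed $\eps$.

The dependence on $D_g$ and on $g$ is almost optimal. Under the Satisfiability Hypothesis (SH), no approximation scheme has exponent $g^{1-\delta}$, even for constant $\ell$ (Theorem~\ref{thm:sh}). We also close the gap between the ratio $g+2$ and the hardness factor $g^{1/2-\delta}$ of~\cite{JSTZ} (Theorem~\ref{thm:hard}). Finally, accepting a ratio of $\Oh(r)$ divides our exponent by $r$ (Theorem~\ref{thm:tradeoff}). Table~\ref{tab} lists the consequences for polynomial time.

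\begin{table}[t]
\centering
\begin{tabular}{llll}
\toprule
\textbf{Question} & \textbf{Jain \textit{et al.}~\cite{JSTZ}} & \textbf{This paper} & \textbf{Reference}\\
\midrule
PTAS exists for & $g\le\log_4\log m^{\Oh(1)}$ & $g=\Oh(\log m/(\log\log m)^2)$ & Corollary~\ref{cor:main}\\
No PTAS for & $g\le\frac32m$ & $g\le(\log m)^{1+\delta}$ (under SH) & Theorem~\ref{thm:sh}\\
Achievable ratio & $g+2$ & $\Oh(1+g\log^2g/\log m)$ & Theorem~\ref{thm:tradeoff}\\
NP-hard ratio & $g^{1/2-\delta}$ & $g^{1-\delta}$ & Theorem~\ref{thm:hard}\\
\bottomrule
\end{tabular}
\caption{Polynomial-time approximability of \mgpb. Here $\delta>0$ is any constant. Our PTAS also holds with $D_g$ in place of $g$ if $\ell$ is polylogarithmic in $m$.}
\label{tab}
\end{table}

\paragraph{Main Ideas.}
For fixed $\eps$, an optimal bundle has $\Oh(D)$ projects of large utility. We replace them one by one with projects that cost no more. Guessing the groups of each of them would take $D$ bits per project. Instead, we first discard a few at random. After that, each group outside the hierarchy needs exact treatment for only $\Oh(\log D)$ of its projects, and has room for a small error on the others. We keep that error small with multiplicative weights, guessing one weighted average per project in place of its list of groups. The hierarchy is handled separately. Each time the cheapest replacement would disturb the optimal bundle, we learn a node at which that bundle branches, and there are only $\Oh(D)$ such nodes.

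\paragraph{Initial Observations.}
The optimum is an integer of value at most $nm$. A fully polynomial scheme would therefore solve the problem exactly. By the NP-hardness result of~\cite{JSTZ}, the dependence on $1/\eps$ cannot be polynomial even for $D_g=\ell=2$, unless $\mathsf{P}=\mathsf{NP}$.

\paragraph{Road Map.}
Section~\ref{sec:plans} establishes a structural property of near-optimal bundles. Section~\ref{sec:hard} contains the lower bounds. Section~\ref{sec:scheme} presents the approximation scheme, and Section~\ref{sec:tradeoff} the trade-off between time and ratio. Section~\ref{sec:outlook} lists open problems.

\subsection{Related Work}

Limits on disjoint categories were studied by Patel \textit{et al.}~\cite{PKL}, and funding constraints combined with project interactions by Goyal \textit{et al.}~\cite{GSG}.

\mgpb is a column-restricted packing program~\cite{KS}, and so a special case of multidimensional knapsack. The latter has a PTAS for each fixed dimension (see~\cite{FC} and, for a recent faster scheme,~\cite{BKW}). The degree of the polynomial must depend on $\eps$ even in two dimensions, unless $\mathsf{FPT}=\mathsf{W}[1]$~\cite{KuS}. Similarly, for fixed $D_g$, the multi-budget techniques of Grandoni \textit{et al.}~\cite{GRSZ} lead to a PTAS whose degree grows with $D_g$ and $1/\eps$.

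The closest work besides~\cite{JSTZ} is by Doron-Arad, Grandoni and Kulik~\cite{DGK}. They study unsplittable flow on a path with $g$ edges, in which each project belongs to an interval of groups. They give a scheme with running time $(1/\eps)^{\Oh(g^2)}$ times a polynomial, and a slower scheme that also allows mutually exclusive tasks. They further exclude running time $f(g)\cdot(|\calI|/\eps)^{\Oh(1)}$, unless $\mathsf{FPT}=\mathsf{W}[1]$. As profits can be rounded to approval scores, their lower bound rules out an exact FPT algorithm for \gpb with parameter $g$, and so makes approximation necessary. Their algorithms treat each membership pattern separately. A path has $\Oh(g^2)$ patterns, but arbitrary groups have $2^g$. Guessing the pattern of every project of large utility gives an exponent quadratic in $g$, and is of no use when only $D_g$ is small.

We borrow several ideas. Separating items of large and small profit goes back at least to Frieze and Clarke~\cite{FC}. Replacing the former by cheap representatives is the method of~\cite{DKS,DGK}. Our potential function is of the standard multiplicative-weights kind~\cite{AHK}, and Lemma~\ref{lem:minor} uses the usual geometric rounding of multi-criteria optimization~\cite{PY00}. Exponentially growing sizes, as in Theorem~\ref{thm:hard}, were used in hardness proofs for packing programs~\cite{CK} and for unsplittable flow~\cite{AR}. The main new ingredients are Lemmas~\ref{lem:plan} and~\ref{lem:major}.

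\subsection{Preliminaries}

We write $[k]=\{1,\dots,k\}$, and extend $a$ and $c$ additively to sets. An $\alpha$-approximation is a feasible bundle whose utility is at least $1/\alpha$ times the optimum.

SH~\cite{SH} states that for no $\delta>0$ can 3-SAT formulas of size $s$ be decided in time $\Oh(2^{s^{1-\delta}})$. It is weaker than the Exponential Time Hypothesis, and is unaffected by the recently announced refutations of the latter; see~\cite{MIT}.

We use two standard facts. First, a vertex of a polytope defined by $d$ inequalities within a unit cube has at most $d$ fractional coordinates. Second, a sum of independent random variables with values in $[0,\sigma]$ and total mean $\mu$ is below $\mu/2$ with probability at most $e^{-\mu/(8\sigma)}$ (Chernoff's bound).

In the algorithms we assume that every project has positive cost and is feasible on its own. Free projects can be added at the end, and infeasible ones deleted. We drop empty groups and merge equal ones, keeping the smaller limit. None of this increases $g$, $D_g$ or $\ell$. We also assume that $m\ge2$ and that the optimum $V$ is positive and known, since we can try all values up to $nm$.

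Suppose that $\calF$ is split into a hierarchical family $\calH$ and $d\ge1$ \emph{extra groups} $G_1,\dots,G_d$ with limits $b_1,\dots,b_d$. The sets of $\calH$, the set $P$ and all singletons form a rooted tree under inclusion. We call these sets \emph{nodes}. A bundle \emph{respects the tree} if it obeys $B$ and all limits of $\calH$. Nested groups lie in different classes of the partition defining $\ell$, so the height $h$ of the tree is at most $\ell+1$.

Fix $\eta\le1/20$ with $1/\eta\in\mathbb{N}$, and put
\[
t=2\eta^{-2}\lceil\log_2(2d)\rceil,\qquad \theta=\eta V/d,\qquad \tau=\eta\theta,\qquad \beta=1+\eta,\qquad \gamma=1+4\eta .
\]
A project $p$ is \emph{major} if $a(p)>\theta$, and \emph{minor} otherwise. A feasible bundle has at most $d/\eta$ major projects.

\section{Plans}\label{sec:plans}

The following notion separates the spending that must be controlled exactly from the spending that tolerates an error.

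\begin{definition}[Plan]
A \emph{plan} is a feasible bundle $H\cup L$, where $H=\{o_1,\dots,o_k\}$ is an ordered set of major projects and $L$ is a set of minor projects. For each $j\in[d]$, it comes with a partition of $H\cap G_j$ into $\head_j$ and $\tail_j$ in which the head precedes the tail. Writing $R_j^*=b_j-c(\head_j)$, we require:
\begin{itemize}
\item[(P1)] $c(p)\le R_j^*/t$ for every $p\in\tail_j$;
\item[(P2)] $c(\tail_j)+c(L\cap G_j)\le(1-5\eta)R_j^*$.
\end{itemize}
The \emph{size} $s$ and the \emph{length} $N$ of the plan are
\[
s=k+\frac{a(L)}{\tau},\qquad N=s+\sum_{j\in[d]}\Bigl(|\head_j|+\frac{t\cdot c(\tail_j)}{R_j^*}\Bigr),
\]
where an empty tail contributes $0$.
\end{definition}

Every plan has $s\le2d/\eta^2$. By (P2), each tail contributes at most $t$ to the length.

\begin{lemma}\label{lem:plan}
There is a plan of utility at least $(1-12\eta)V$ and length $\Oh(\eta^{-3}d\log(2d))$.
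\end{lemma}

\begin{proof}
Split an optimal bundle into its major projects $H_0$ and its minor projects $L_0$.

\emph{Minor projects.} Maximize $\sum_p a(p)y_p$ over $y\in[0,1]^{L_0}$, subject to
\[
\sum_{p\in L_0\cap G_j}c(p)y_p\le(1-5\eta)\,c(L_0\cap G_j)\qquad(j\in[d]).
\]
The constant vector $1-5\eta$ is feasible. Rounding an optimal vertex down loses at most $d\theta=\eta V$. We obtain $L\subseteq L_0$ with $a(L)\ge(1-5\eta)a(L_0)-\eta V$ and $c(L\cap G_j)\le(1-5\eta)c(L_0\cap G_j)$ for all $j$.

\emph{Major projects.} Order $H_0$ by non-increasing cost. The \emph{front} of $G_j$ consists of the first $\lceil t/(5\eta)\rceil$ projects of $H_0\cap G_j$, or all of them if there are fewer. The remaining ones form its \emph{back}. Obtain $H$ by deleting each project of $H_0$ independently with probability $10\eta$. Let $\head_j$ and $\tail_j$ be what survives of the front and of the back.

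If the back is empty, then $R_j^*\ge c(L_0\cap G_j)$, and (P1) and (P2) hold. Otherwise let $M$ be the total cost of the back, and $\sigma$ the largest cost in it. Consider two events:
\begin{enumerate}
\item[(a)] at least $t$ front projects are deleted;
\item[(b)] $c(\tail_j)\le(1-5\eta)(M+t\sigma)$.
\end{enumerate}
Each front project costs at least $\sigma$. Hence (a) gives $R_j^*\ge t\sigma+M+c(L_0\cap G_j)$. This implies (P1) and, together with (b), also (P2).

At least $2t$ front projects are deleted in expectation, so (a) fails with probability at most $e^{-t/4}\le e^{-\eta t}$. If $M\le t\sigma$, then (b) always holds. If $M>t\sigma$, then (b) can fail only if the deleted cost in the back is below $5\eta M$, which is half its mean. This has probability at most $e^{-10\eta M/(8\sigma)}\le e^{-\eta t}$.

We have $e^{-\eta t}\le(2d)^{-2/\eta}\le\eta/(2d)$. So with probability at least $1-\eta$, all these events hold for all groups and $H\cup L$ is a plan. Counting $a(H)$ as zero in the other outcomes, its expectation is at least $(1-11\eta)a(H_0)$. Some outcome is therefore a plan with $a(H)+a(L)\ge(1-12\eta)V$. Its length is at most $2d/\eta^2+d\lceil t/(5\eta)\rceil+dt$.
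\end{proof}

\section{Inapproximability of General Instances}\label{sec:hard}

The reduction from \textsc{Independent Set} in~\cite{JSTZ} uses a group for each edge. A group for each vertex suffices.

\begin{theorem}\label{thm:hard}
Let $\delta>0$. Unless $\mathsf{P}=\mathsf{NP}$, \mgpb has no polynomial-time $g^{1-\delta}$-approximation, even with one voter and $g=m$. Under SH, there is a constant $C=C(\delta)$ such that it has none even for $g\le(\log_2m)^C$.
\end{theorem}

\begin{proof}
Take a graph with vertex set $[\nu]$. Create projects $p_1,\dots,p_\nu$ with $c(p_i)=2^i$, all approved by a single voter, and let $B=2^{\nu+1}$. For each vertex $i$, create the group
\[
F_i=\{p_i\}\cup\{p_j: j<i \text{ and } j \text{ is adjacent to } i\},\qquad b(F_i)=2^i .
\]
If $p_i$ is funded, no other project of $F_i$ fits. If it is not funded, all the others fit, as $\sum_{j<i}2^j<2^i$. Thus the feasible bundles are exactly the independent sets, and utility equals cardinality. Here $g=m=\nu$, and approximating the independence number within $\nu^{1-\delta}$ is NP-hard~\cite{Z}.

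That hardness proof turns a formula of size $s$ into a graph with $\nu\le s^{C_0}$ vertices, for some $C_0=C_0(\delta)$. Pad our instance with projects of cost $B+1$ until $m\ge2^{\nu^{1/(2C_0)}}$. Then $g\le(\log_2m)^{2C_0}$. A polynomial-time approximation would now decide the formula in time $2^{\Oh(\sqrt s)}$, contrary to SH.
\end{proof}

The next bound is the one that our scheme matches.

\begin{theorem}\label{thm:sh}
Assume SH. There are constants $\eps_0>0$ and $\ell_0$ such that, for every $\delta>0$, \mgpb with $\ell\le\ell_0$ has no $(1+\eps_0)$-approximation running in time $2^{g^{1-\delta}}|\calI|^{\Oh(1)}$. It also has no polynomial-time $(1+\eps_0)$-approximation for $g\le(\log_2m)^{1+\delta}$. Both statements hold with $D_g$ in place of $g$.
\end{theorem}

\begin{proof}
We use Dinur's quasi-linear PCP~\cite{Din}, followed by the linear-size reduction to bounded occurrences~\cite{PY91}. In polynomial time, they turn a formula of size $s$ into a 3-CNF formula with $M\le s(\log s)^{\Oh(1)}$ clauses in which each variable occurs $\Oh(1)$ times. If the original formula is satisfiable, so is the new one. Otherwise at most $M/(1+2\eps_0)$ clauses can be satisfied simultaneously, for an absolute constant $\eps_0>0$.

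Form the usual graph on the literal occurrences, joining two of them if they share a clause or are complementary. It has bounded degree, and its independence number is the largest number of simultaneously satisfiable clauses. Encode it as in~\cite{JSTZ}: a unit-cost project for each vertex, a group with limit $1$ for each edge, one voter approving everything, and $B=3M$. Then $g=\Oh(M)$, and a greedy edge colouring shows that $\ell=\Oh(1)$.

An algorithm of the first kind would decide the original formula in time $2^{\Oh(s^{1-\delta/2})}$. For the second claim, pad with projects of cost $B+1$ until $m\ge2^{g^{1/(1+\delta)}}$. Polynomial time is then $2^{\Oh(g^{1/(1+\delta)})}$, which again contradicts SH. The last claim holds because $D_g\le g$.
\end{proof}

\section{Approximation Scheme for Nearly Hierarchical Instances}\label{sec:scheme}

We now prove the main result. Instances with $D_g=0$ are solved exactly in~\cite{JSTZ}.

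\begin{theorem}\label{thm:main}
There is a deterministic algorithm that, given $\eps\in(0,1]$ and an instance $\calI$ of \mgpb with $D=D_g\ge1$, finds a $(1+\eps)$-approximation in time
\[
2^{\Oh(\eps^{-3}D\log^2(2D/\eps))}\cdot(\ell+1)^{\Oh(D/\eps^2)}\cdot|\calI|^{\Oh(1)} .
\]
\end{theorem}

The algorithm first selects the major projects, and then adds minor ones by dynamic programming.

\subsection{Selecting the Major Projects}

\begin{lemma}\label{lem:major}
Given bounds $s_0$ and $N_0$, one can compute a list of sets of major projects in time
\[
(d/\eta)^{\Oh(N_0+1)}\cdot(h+1)^{\Oh(s_0)}\cdot|\calI|^{\Oh(1)}
\]
with the following property. For every plan $H\cup L$ of size at most $s_0$ and length at most $N_0$, there are a listed set $X$ and a set $L'\subseteq L$ such that:
\begin{enumerate}
\item[(i)] $X\cup L'$ respects the tree;
\item[(ii)] $c(X\cap G_j)+\gamma\,c(L\cap G_j)\le b_j$ for all $j\in[d]$;
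\item[(iii)] $a(X)\ge a(H)-|H|\tau$ and $a(L')\ge a(L)-|H|\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
We describe a procedure that makes guesses and selects projects $x_1,\dots,x_k$. The list consists of its outputs over all sequences of guesses of the length bounded at the end of this proof. An execution is abandoned if some step cannot be carried out. Fix a plan with $H=\{o_1,\dots,o_k\}$. We specify the correct value of each guess, and analyse the execution in which all guesses are correct.

\paragraph{The Procedure.}
First guess $k$ and the sets $T_j=\{i:o_i\in\head_j\}$. Let $\kappa_j=\max T_j$, with $\kappa_j=0$ if $T_j$ is empty. Once $x_1,\dots,x_{\kappa_j}$ have been selected, the procedure knows
\[
R_j=b_j-\sum_{i\in T_j}c(x_i).
\]
For a project $p$, define its \emph{load} on $G_j$ in round $i$ as
\[
z_{ij}(p)=\begin{cases}t\cdot c(p)/R_j&\text{if } i>\kappa_j\text{ and }p\in G_j,\\ 0&\text{otherwise.}\end{cases}
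\]
In the first case the load is $\infty$ if $R_j\le0$. Put
\[
A_j(i)=\sum_{i'\le i}z_{i'j}(x_{i'}),\qquad Y_j(i)=\gamma\sum_{i'\le i}z_{i'j}(o_{i'}).
\]
The procedure also keeps a set of \emph{marked} nodes, initially only the root. Marks are never removed. The \emph{home} of a project is the smallest marked node containing it. Round $i=1,\dots,k$ has three steps.

\emph{Step 1.} Guess the integers $\lfloor Y_j(i-1)\rfloor$ by listing each index $j$ once for every unit of increase since the previous round. Compute the weights
\[
\lambda_j=\beta^{\lfloor A_j(i-1)\rfloor-\lfloor Y_j(i-1)\rfloor}.
\]

\emph{Step 2.} Guess the two integers
\[
\alpha=\lfloor a(o_i)/\tau\rfloor\qquad\text{and}\qquad q=\Bigl\lceil k\cdot\frac{\sum_j\lambda_jz_{ij}(o_i)}{\sum_j\lambda_j}\Bigr\rceil .
\]
Call a project $p$ a \emph{candidate} if it meets four conditions:
\begin{itemize}
\item[(C1)] $p$ is major and $a(p)\ge\alpha\tau$;
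\item[(C2)] whenever $p\in G_j$ and $i\le\kappa_j$, we have $i\in T_j$;
\item[(C3)] $z_{ij}(p)\le1$ for all $j$;
\item[(C4)] $\sum_j\lambda_jz_{ij}(p)\le(q/k)\sum_j\lambda_j$.
\end{itemize}

\emph{Step 3.} Guess the home $Z$ of $o_i$ among the marked nodes. Let $x$ be a cheapest candidate whose home is $Z$, with ties broken in a fixed order. Guess one of two actions. Either \emph{accept}, which sets $x_i=x$ and ends the round, or \emph{mark} a node $U$ with $x\in U\subsetneq Z$, specified by its depth. After marking, recompute $x$ for the same $Z$ and guess again.

\paragraph{The Correct Action.}
For the analysis we maintain a reference bundle
\[
Q_i=\{x_1,\dots,x_i\}\cup\{o_{i+1},\dots,o_k\}\cup L_i,\qquad L_0=L .
\]
If $x=o_i$, the correct action is to accept, and we put $L_i=L_{i-1}$. Otherwise let $U$ be the largest node that contains $x$ but not $o_i$. Since $Z$ contains both projects, $U\subsetneq Z$. Call $U$ \emph{light} if it contains no major project of $Q_{i-1}$ and $a(U\cap L_{i-1})\le\tau$. If $U$ is light, the correct action is to accept, and we put $L_i=L_{i-1}\setminus U$. Otherwise it is to mark $U$.

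In the last case $U$ was not yet marked, because the home of $x$ was $Z$. Hence the round ends after finitely many actions. As $o_i\notin U$, the home of $o_i$ remains $Z$ throughout the round.

\paragraph{Costs Do Not Increase.}
We show by induction on $i$ that $o_i$ is a candidate in round $i$ and that $c(x_i)\le c(o_i)$. Conditions (C1) and (C4) hold for $o_i$ by the choice of $\alpha$ and $q$. Condition (C2) holds because heads precede tails. If $i>\kappa_j$, the induction hypothesis gives $R_j\ge R_j^*$. If moreover $o_i\in G_j$, then $o_i\in\tail_j$, and (P1) gives (C3). So $o_i$ is a candidate with home $Z$. Therefore $x$ always exists, and it costs at most $c(o_i)$. By (C3) for $o_i$, we also have $0\le q\le k$.

\paragraph{Feasibility in the Tree.}
We show by induction that the $k$ major projects listed in $Q_i$ are distinct and that $Q_i$ respects the tree. There is nothing to prove if $x_i=o_i$. Otherwise $x_i$ lies in a light node $U$, so it is not in $Q_{i-1}$. The spending in a node that does not contain $x_i$ cannot increase. Neither can the spending in a node containing both $x_i$ and $o_i$, since $c(x_i)\le c(o_i)$. Every other node contains $x_i$ and is a subset of $U$. It meets $Q_i$ in $x_i$ only, and $x_i$ is feasible on its own.

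Taking $X=\{x_1,\dots,x_k\}$ and $L'=L_k$ proves (i). In each round $a(x_i)\ge a(o_i)-\tau$ and $a(L_i)\ge a(L_{i-1})-\tau$, which proves (iii).

\paragraph{Feasibility in the Extra Groups.}
Consider the potential
\[
\Phi_i=\sum_{j\in[d]}\beta^{A_j(i)-Y_j(i)},\qquad\Phi_0=d .
\]
Fix a round $i$. Write $w_j=\beta^{A_j(i-1)-Y_j(i-1)}$, $\xi_j=z_{ij}(x_i)$ and $\omega_j=z_{ij}(o_i)$. By (C3), $\xi_j,\omega_j\in[0,1]$. By (C4) and the choice of $q$,
\[
\sum_j\lambda_j\xi_j\le\sum_j\lambda_j\omega_j+\frac1k\sum_j\lambda_j .
\]
Since $w_j/\beta\le\lambda_j\le\beta w_j$, it follows that
\begin{equation}\label{eq:step}
\sum_jw_j\xi_j\le\beta^2\sum_jw_j\omega_j+\frac{\beta^2}{k}\Phi_{i-1}.
\end{equation}
Let $\zeta=1-\beta^{-\gamma}$. Bernoulli's inequality gives $\zeta\ge\gamma\eta/(1+\gamma\eta)$. For $\eta\le1/20$ we have $\beta^2(1+\gamma\eta)\le(1+2.05\eta)(1+1.2\eta)\le\gamma$, and hence $\zeta\ge\eta\beta^2$. By convexity, $\beta^{\xi_j}\le1+\eta\xi_j$ and $\beta^{-\gamma\omega_j}\le1-\zeta\omega_j$. Together with~\eqref{eq:step}, these give
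\[
\Phi_i=\sum_jw_j\beta^{\xi_j-\gamma\omega_j}\le\Phi_{i-1}+\eta\sum_jw_j\xi_j-\zeta\sum_jw_j\omega_j\le\Bigl(1+\frac{\eta\beta^2}{k}\Bigr)\Phi_{i-1}.
\]
Thus $\Phi_k\le d\,e^{\eta\beta^2}\le2d$, and for every $j$,
\[
A_j(k)\le Y_j(k)+\frac{\ln(2d)}{\ln\beta}\le Y_j(k)+\eta t .
\]
Multiplying by $R_j/t$ shows that the projects of $G_j$ selected after round $\kappa_j$ cost at most $\gamma\,c(\tail_j)+\eta R_j$ in total. (If $R_j=0$, there are no such projects, by (C3).) By (C2), those selected up to round $\kappa_j$ cost at most $b_j-R_j$. Using $R_j\ge R_j^*$, then $1-\eta\ge\gamma(1-5\eta)$, and finally (P2), we get
\[
b_j-c(X\cap G_j)\ge(1-\eta)R_j-\gamma\,c(\tail_j)\ge\gamma\bigl((1-5\eta)R_j^*-c(\tail_j)\bigr)\ge\gamma\,c(L\cap G_j).
\]
This proves (ii).

\paragraph{Running Time.}
We first count the marks made over all rounds. Let $\mathcal{B}$ consist of the nodes $U$ that meet $H\cup X$ or have $a(U\cap L)>\tau$. This family is closed under taking ancestors, so it forms a tree. Its leaves are pairwise disjoint sets, so there are at most $2k+a(L)/\tau\le2s_0$ of them.

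A node $U$ marked in round $i$ is not light, and so belongs to $\mathcal{B}$. By the maximality of $U$, its parent contains $o_i$. Thus $U$ has a sibling containing $o_i$, and this sibling is also in $\mathcal{B}$. In a rooted tree with $y$ leaves, fewer than $2y$ nodes have a sibling. Hence at most $4s_0$ nodes are marked in Step~3. In total, that step guesses at most $5s_0$ actions, each with at most $h+1$ options.

The sets $T_j$ are described by $\sum_j|\head_j|$ pairs $(i,j)$. The lists of Step~1 have $k$ end markers, and the number of their entries is at most
\[
\sum_jY_j(k)\le\gamma\sum_j\frac{t\cdot c(\tail_j)}{R_j^*}.
\]
Each round also guesses $\alpha\le d/\eta^2$, $q\le k$ and $Z$. Recall that $k\le d/\eta$ and that we may assume $s_0\le2d/\eta^2$. So apart from the actions there are $\Oh(N_0+1)$ guesses, each with $(d/\eta)^{\Oh(1)}$ options. An execution takes time polynomial in $|\calI|$, $N_0$ and $1/\eta$, and the bound follows.
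\end{proof}

\subsection{Adding the Minor Projects}

Property (ii) leaves a factor $\gamma$ of room for the minor projects. This lets us round their spending in the extra groups, while keeping it exact in the tree.

\begin{lemma}\label{lem:minor}
Let $X$ be a set of major projects, and put $b'_j=b_j-c(X\cap G_j)$. Suppose that some set $L'$ of minor projects is such that $X\cup L'$ respects the tree and $\gamma\,c(L'\cap G_j)\le b'_j$ for all $j$. Given $X$, in time $(hd/\eta)^{\Oh(d)}|\calI|^{\Oh(1)}$ one can find a set $S$ of minor projects such that $X\cup S$ is feasible and $a(S)\ge a(L')$.
\end{lemma}

\begin{proof}
Make the tree binary by joining the children of each node in a balanced way. The new nodes carry no limits, and the height becomes $\Delta\le h\lceil\log_2m\rceil$. Put $\rho=1+\eta/(2\Delta)$, so that $\rho^\Delta\le\beta$. Define
\[
\hat c_j(S)=\sum_{p\in S\cap G_j}\max\{c(p),\eta b'_j/m\}.
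\]
Then $\hat c_j(L')\le(1/\gamma+\eta)b'_j\le b'_j/\beta$.

A set $S$ of minor projects inside a node $U$ is \emph{admissible} if $\hat c_j(S)\le b'_j$ for all $j$, and $X\cup S$ obeys the limits of $U$ and its descendants. For admissible $S$, each $\hat c_j(S)$ is zero or lies in $[\eta b'_j/m,b'_j]$. Cut this range into $\Oh(\Delta\eta^{-1}\log(m/\eta))$ intervals, each with endpoints in ratio at most $\rho$. The \emph{signature} of $S$ records $a(S)$ and, for each $j$, either zero or the interval containing $\hat c_j(S)$.

A leaf stores its admissible sets. An inner node forms all unions of one set stored at each child. Among the admissible unions, it stores a cheapest one for each signature.

We claim that a node $U$ of height $y$ stores a set $S$ with
\[
a(S)=a(L'\cap U),\qquad c(S)\le c(L'\cap U),\qquad \hat c_j(S)\le\rho^y\,\hat c_j(L'\cap U)\quad(j\in[d]).
\]
This is clear at the leaves. At an inner node, take the union of the two sets given by induction. It satisfies the three conditions with $\rho^{y-1}$ in place of $\rho^y$. It is admissible, since it costs no more than $L'\cap U$ and since $\rho^{y-1}b'_j/\beta\le b'_j$. The stored set with the same signature has the same utility and no greater cost, and each of its values $\hat c_j$ is larger by a factor of at most $\rho$. This proves the claim. We output a set of largest utility stored at the root.

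There are at most $(nm+1)\cdot\Oh(\Delta\eta^{-1}\log(m/\eta))^d$ signatures. The running time is polynomial in this number and in $|\calI|$. Finally, $(\ln m)^y\le y!\cdot m$ for every integer $y\ge0$, so $(\log m)^{\Oh(d)}\le(2d)^{\Oh(d)}m$.
\end{proof}

\subsection{The Scheme and Its Consequences}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A smallest set of groups whose removal leaves a hierarchy can be found in time $2^{D}|\calI|^{\Oh(1)}$, by branching on pairs of groups that are neither disjoint nor nested~\cite{JSTZ}. Use these as the extra groups, so that $d=D$. Let $\eta=1/\lceil28/\eps\rceil$.

Apply Lemma~\ref{lem:major} with $s_0=2d/\eta^2$ and with $N_0=\Oh(\eta^{-3}d\log(2d))$ as in Lemma~\ref{lem:plan}. Run the algorithm of Lemma~\ref{lem:minor} on each listed set. Return the best feasible bundle found, over all listed sets and all tried values of $V$. Since $h\le\ell+1$, the running time is as claimed.

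For the correct $V$, let $H\cup L$ be the plan of Lemma~\ref{lem:plan}, and let $X$ and $L'$ be given by Lemma~\ref{lem:major}. By (i) and (ii), they satisfy the hypothesis of Lemma~\ref{lem:minor}. As $|H|\tau\le\eta V$, property (iii) shows that the resulting bundle has utility at least
\[
a(X)+a(L')\ge(1-12\eta)V-2\eta V\ge(1-\eps/2)V\ge\frac{V}{1+\eps}.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:main}
The following hold.
\begin{enumerate}
\item \mgpb has a $(1+\eps)$-approximation running in time $2^{\Oh(\eps^{-3}g\log^2(2g/\eps))}|\calI|^{\Oh(1)}$.
\item If $\ell\le(D\log m)^{\Oh(1)}$, where $D=D_g\ge1$, it has one running in time $2^{\Oh(\eps^{-3}D\log^2(2D/\eps))}|\calI|^{\Oh(1)}$.
\item It has a PTAS if $D_g=\Oh(\log m/(\log\log m)^2)$ and $\ell\le(\log m)^{\Oh(1)}$. In particular, it has one if $g=\Oh(\log m/(\log\log m)^2)$.
\item \gpb is fixed-parameter tractable with respect to $D_g+\ell+u$.
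\end{enumerate}
\end{corollary}

\begin{proof}
The first claim follows from $D_g,\ell\le g$. The second follows from $(\ln m)^y\le y!\cdot m$ with $y=\Oh(D/\eps^2)$, and the third follows from the second. For the fourth, take $\eps=1/u$. If the optimum is at least $u$, the output has utility at least $u^2/(u+1)>u-1$, and hence at least $u$.
\end{proof}

\section{Approximation with Many Groups}\label{sec:tradeoff}

The running time in Lemma~\ref{lem:major} is governed by the length of the plan. Searching for only a part of a plan therefore trades accuracy for time.

\begin{theorem}\label{thm:tradeoff}
For every $r\ge1$, \mgpb with $g\ge1$ groups has a $5r$-approximation running in time $2^{\Oh(g\log^2(2g)/r)}|\calI|^{\Oh(1)}$. In particular, it has a polynomial-time approximation with ratio $\Oh(1+g\log^2(2g)/\log m)$.
\end{theorem}

\begin{proof}
Treat all groups as extra, so that $d=g$ and $h=1$, and let $\eta=1/100$. Lemma~\ref{lem:plan} gives a plan $H\cup L$ of utility at least $0.88V$ and length at most $W=\Oh(g\log(2g))$. We return the best feasible bundle among those obtained in three ways:
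\begin{enumerate}
\item rounding down an optimal vertex of the linear relaxation restricted to minor projects;
\item taking a single project of largest utility;
\item applying Lemma~\ref{lem:major} with $s_0=N_0=W/r$.
\end{enumerate}
This takes the stated time. If $a(L)\ge0.44V$, the first bundle has utility at least $0.44V-(g+1)\theta\ge0.42V$.

Otherwise $a(H)\ge0.44V$. Give each $p\in H$ the weight
\[
w(p)=1+|\{j:p\in\head_j\}|+\sum_{j:\,p\in\tail_j}\frac{t\cdot c(p)}{R_j^*},
\]
so that $w(H)\le W$. Any $H'\subseteq H$, with the induced heads and tails and no minor projects, is again a plan, because the values $R_j^*$ can only grow. Its length is at most $w(H')$.

Sort $H$ by non-increasing $a(p)/w(p)$, and let $H'$ be the longest prefix of weight at most $W/r$. Together with the next project, if there is one, it has utility at least $a(H)/r$. So either that project or $H'$ has utility at least $0.22V/r$. In the former case the second bundle suffices. In the latter, Lemma~\ref{lem:major} lists a feasible set of utility at least
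\[
a(H')-|H'|\tau\ge(1-\eta)\,a(H')\ge V/(5r).
\]
For polynomial time, take $r=1+g\log^2(2g)/\log m$.
\end{proof}

\section{Outlook}\label{sec:outlook}

For a shallow hierarchy, the exponent needed to approximate \mgpb is almost linear in the number of groups that cut across it, and under SH it cannot be much smaller. The number of groups within the hierarchy plays no role. Our algorithm is a worst-case result with large constants, and we have not tested it on election data. We see three directions for further work.

\begin{enumerate}
\item \textbf{Deep hierarchies.} The factor $(\ell+1)^{\Oh(D/\eps^2)}$ comes mainly from guessing the depths of marked nodes. We do not know whether it is needed.
\begin{openquestion}
Does \mgpb have a $(1+\eps)$-approximation running in time $f(D_g,\eps)\cdot|\calI|^{\Oh(1)}$?
\end{openquestion}

\item \textbf{Logarithmic factors.} A running time of $2^{\Oh(g)}|\calI|^{\Oh(1)}$ for fixed $\eps$ would give a PTAS for all $g=\Oh(\log m)$. Our lower bound does not exclude it.

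\item \textbf{Other objectives.} Lemma~\ref{lem:plan} gives up a small share of the total utility, and the loss may fall on a few voters. Egalitarian objectives therefore seem to need a different way of creating room in the budgets.
\end{enumerate}

\end{document}
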